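\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\dmin}{d_\mathrm{min}}
\newcommand{\dave}{d_\mathrm{ave}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Metastability on the Configuration Model]{A short proof of metastability for Glauber dynamics on the Configuration Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model in a positive magnetic field on a random graph drawn from the Configuration Model. Dommers, den Hollander, Jovanovski and Nardi showed, under a condition on the field and the degrees, that with high probability the all-minus configuration is the only metastable state of the low-temperature Glauber dynamics. We give a short proof of this theorem. An optimal path from all-minus to all-plus provides two ways out of any other configuration, and a one-line count of edges shows that they cannot both be obstructed. The only probabilistic input is a union bound on edge boundaries. The argument covers a larger range of parameters, including small fields for every degree distribution with finite mean and minimal degree at least three. We also derive upper and lower bounds on the energy barrier.
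\end{abstract}

\maketitle

\section{Introduction and main theorems}

A cold ferromagnet that is magnetised against a weak external field keeps its magnetisation for a long time before it turns over. For Glauber dynamics on a finite graph, this \emph{metastable} behaviour is governed by the energy landscape. General theory gives the law of the crossover time as soon as the initial state is known to lie in the deepest valley other than that of the ground state (see Bovier and den Hollander~\cite[Chapter 16]{BdH}).

On lattices this property is checked with the help of explicit optimal droplets, which are not available on random graphs. Dommers~\cite{D} proved it for random $r$-regular graphs with $r\geq6$. Dommers, den Hollander, Jovanovski and Nardi~\cite{DHJN} treated the Configuration Model. The purpose of the present paper is to give a simpler proof of their result.

Sections~\ref{s:ising}--\ref{s:cm} contain the definitions, Section~\ref{s:main} the theorems, and Section~\ref{s:disc} a comparison with earlier work.

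\subsection{Ising model and Glauber dynamics}\label{s:ising}

Let $G=(V,E)$ be a multigraph with $n$ vertices. We identify a spin configuration with the set $\sigma\subseteq V$ of its plus spins, so that all-minus is $\boxminus=\emptyset$ and all-plus is $\boxplus=V$. For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges joining them. For $S\subseteq V$, put $\bar S=V\setminus S$ and $\partial S=e(S,\bar S)$. The \emph{volume} $\vol(S)$ is the sum of the degrees in $S$, with loops counted twice, and $\ell=\vol(V)$.

Fix $J,h>0$. In terms of spins $\xi(v)=\pm1$, the Hamiltonian is $-\frac J2\sum_{(v,w)\in E}\xi(v)\xi(w)-\frac h2\sum_{v\in V}\xi(v)$. After subtracting its value at $\boxminus$, it becomes
\begin{equation}
\cH(\sigma)=J\,\partial\sigma-h|\sigma|.
\end{equation}
Its unique minimiser is $\boxplus$. Glauber dynamics at inverse temperature $\beta$ flips one spin at a time, moving from $\sigma$ to $\sigma'$ at rate $e^{-\beta[\cH(\sigma')-\cH(\sigma)]_+}$.

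\subsection{Metastability}

A \emph{path} is a sequence of configurations in which consecutive terms differ in at most one spin. Let $\Phi(\sigma,\zeta)$ be the minimum, over paths from $\sigma$ to $\zeta$, of the largest energy on the path. The \emph{energy barrier} and the \emph{stability level} of $\sigma\neq\boxplus$ are
\begin{equation}
\Gamma^\star=\Phi(\boxminus,\boxplus),\qquad
V_\sigma=\min_{\zeta\colon\cH(\zeta)<\cH(\sigma)}\Phi(\sigma,\zeta)-\cH(\sigma).
\end{equation}
The \emph{metastable} configurations are those $\sigma\neq\boxplus$ that maximise $V_\sigma$. The property we want to establish is:
\begin{itemize}
\item[(H)] $\boxminus$ is the only metastable configuration.
\end{itemize}
Under (H), as $\beta\to\infty$ the crossover time from $\boxminus$ to $\boxplus$ is asymptotically exponential, with mean a constant times $e^{\beta\Gamma^\star}$ \cite[Chapter 16]{BdH}.

\subsection{Configuration Model}\label{s:cm}

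Take a probability distribution on the integers with smallest value $\dmin\geq3$ and mean $\dave<\infty$. Draw $n$ degrees from it independently, conditioned on having an even sum, and label the vertices so that $d_1\leq\dots\leq d_n$. Attach $d_i$ \emph{stubs} to vertex $i$ and match all stubs uniformly at random. The resulting multigraph is $\CM_n$, and $\Gamma_n^\star$ is its energy barrier. We put $\ell_m=d_1+\dots+d_m$, so that $\ell_n=\ell$. The abbreviation w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Main theorems}\label{s:main}

Let $\eta(x)=-x\log_2x-(1-x)\log_2(1-x)$, and define $0<u\leq\bar u<\frac12$ by
\begin{equation}\label{e:u}
\eta(u)=1-\frac2{\dmin},\qquad \eta(\bar u)=1-\frac2{\dave}.
\end{equation}
In \cite{DHJN} these constants appear as $u=2I_{\dmin}(\frac12)$ and $\bar u=2I_{\dave}(\frac12)$. Indeed, $I_\delta(\frac12)$ is defined there as the infimum of the $y\in(0,\frac12]$ for which $2^{-(1-1/\delta)}(\frac12-y)^{-(1/2-y)}y^{-y}>1$, and this inequality says that $\eta(2y)>1-2/\delta$.

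\begin{theorem}\label{t:H}
$\CM_n$ satisfies {\rm(H)} w.h.p.\ if
\begin{equation}\label{e:new}
\frac hJ<\min\Big\{u\,\dmin,\ \frac{\bar u\,\dave}{5+1/u}\Big\}.
\end{equation}
In particular, it does so if
\begin{equation}\label{e:old}
\frac hJ\Big(\frac1{\dave}+\frac12\Big)<\bar u-\frac{(1-2u)^2}{2(1-u)}.
\end{equation}
\end{theorem}

The second assertion is \cite[Theorem 1.6]{DHJN}. The next two theorems bound the barrier for arbitrary $J,h>0$, and correspond to \cite[Theorems 1.7--1.8]{DHJN}.

\begin{theorem}\label{t:U}
W.h.p.,
\begin{equation}\label{e:U}
\Gamma_n^\star\leq\max_{0\leq m\leq n}\Big[J\ell_m\Big(1-\frac{\ell_m}{\ell}\Big)-hm\Big]+J\sqrt{\ell\log\ell}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:L}
Let $\tilde m=\min\{m\colon\ell_m\geq\ell/2\}$. Then, w.h.p.,
\begin{equation}
\Gamma_n^\star\geq\tfrac12J\bar u\,\dave\,n-h\tilde m-o(n).
\end{equation}
\end{theorem}

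\subsection{Discussion}\label{s:disc}

\mbox{}

\medskip\noindent{\bf 1.}
The proofs of (H) in \cite{D,DHJN} construct a path out of each configuration by flipping well-chosen spins, estimate its height, and compare the estimate with a lower bound on $\Gamma^\star$. In \cite{DHJN} this requires a monotonicity property of the implicit function $I_\delta(x)$, which rests on a two-variable inequality that is verified numerically. We take our paths from an optimal crossover instead. Their height is then compared with $\Gamma^\star$ directly, by inequality \eqref{e:key} below, and no greedy procedure has to be analysed.

\medskip\noindent{\bf 2.}
Superposing a reference path on a given configuration, and using submodularity of the energy, is the standard way to prove (H) on the torus \cite[Chapter 17]{BdH}, where translation invariance lets one position the path. Montanari and Saberi~\cite{MS} used submodularity on general graphs to reduce the largest barrier to monotone paths. Inequality \eqref{e:key} is a form of the familiar submodularity of cuts. What we add is to play two superposed paths against each other, which gives the strict inequality in (H) without any symmetry of the graph. The union bound in Section~\ref{s:exp}, and the constants \eqref{e:u}, go back to Bollob\'as~\cite{B} for regular graphs. The two ways of counting sets of a given volume are those of \cite{DHJN}.

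\medskip\noindent{\bf 3.}
Condition \eqref{e:old} forces $h<J$, and is never met by $r$-regular graphs with $r\leq7$. Condition \eqref{e:new} holds for small $h$ whatever the degree distribution. For $r$-regular graphs it reads $h/J<ru^2/(1+5u)$, a bound that is asymptotic to $r/14$. This includes the cases $r=3,4,5$ left open in \cite{D}. We do not reach the range $h<(\dmin-1)J$ conjectured in \cite{DHJN}.

\medskip\noindent{\bf 4.}
The upper bound in \cite{DHJN} has error term $O(\ell^{3/4})$, and evaluates the bracket in \eqref{e:U} at its first local maximum $\bar m\geq1$, which is taken there to be a global one. When it is, Theorem~\ref{t:U} gives that bound. In general the global maximum is needed. If $\dmin=3$ and $h=3J$, then $\bar m=1$ w.h.p., while Theorem~\ref{t:L} shows that $\Gamma_n^\star$ is of order $n$ when $\dave$ is large.

\medskip\noindent{\bf Outline.}
Section~\ref{s:H} proves Theorem~\ref{t:H}, and Section~\ref{s:bounds} proves Theorems~\ref{t:U}--\ref{t:L}. From now on we divide $\cH$ by $J$, i.e., we take $J=1$.

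\section{Proof of Theorem~\ref{t:H}}\label{s:H}

\subsection{A deterministic criterion}

\begin{lemma}\label{l:det}
A finite multigraph satisfies {\rm(H)} if, for some $p>0$,
\begin{itemize}
\item[(i)] $\partial S\geq p\,\vol(S)$ and $\partial S>h|S|$ for all non-empty $S$ with $\vol(S)\leq\ell/2$;
\item[(ii)] $\Gamma^\star>\frac12(3+1/p)\,hn$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to show that $V_\sigma<\Gamma^\star$ for all $\sigma\neq\boxminus,\boxplus$. Indeed, if also $V_\boxminus<\Gamma^\star$, then we could pass from $\boxminus$ through configurations of lower and lower energy to $\boxplus$ without ever reaching energy $\Gamma^\star$, which is impossible.

Fix $\sigma\neq\boxminus,\boxplus$. Let $\Delta(X)=\cH(\sigma\triangle X)-\cH(\sigma)$ be the cost of flipping the spins in $X$. Call $S$ \emph{cheap} if $\Delta(X)<\Gamma^\star$ for all $X\subseteq S$.

\medskip\noindent\emph{Step 1: If $\partial S\leq hn$, then whichever of $S,\bar S$ has volume at most $\ell/2$ is cheap.}
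Say $\vol(S)\leq\ell/2$. Exactly $\frac12(\vol(S)+\partial S)$ edges meet $S$. So for $X\subseteq S$, by (i) and (ii),
\[
\Delta(X)\leq\tfrac12\big(\vol(S)+\partial S\big)+h|S|\leq\tfrac12(3+1/p)\,\partial S<\Gamma^\star.
\]

If $\cH(\sigma)\leq0$, then $\partial\sigma\leq hn$, and $\vol(\sigma)>\ell/2$ by (i). Hence $\bar\sigma$ is cheap, and flipping its spins in any order shows that $V_\sigma<\Gamma^\star$. We may therefore assume that both $\boxminus$ and $\boxplus$ have lower energy than $\sigma$.

\medskip\noindent\emph{Step 2: Two paths.}
Let $\boxminus=\gamma_0,\dots,\gamma_T=\boxplus$ be a path with $\cH(\gamma_t)\leq\Gamma^\star$ for all $t$, and put
\[
X_t=\sigma\setminus\gamma_t,\qquad Y_t=\bar\sigma\setminus\gamma_t.
\]
As $t$ decreases from $T$ to $0$, the configurations $\sigma\triangle X_t$ form a path from $\sigma$ to $\boxminus$, and the configurations $\sigma\triangle Y_t$ form a path from $\sigma$ to $\boxplus$.

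The sets $X_t,Y_t,\gamma_t$ partition $V$. In $\sigma$, every edge between $X_t$ and $Y_t$ joins opposite spins. Flipping $X_t$ repairs all these edges, and can break only edges between $X_t$ and $\gamma_t$. It therefore raises the boundary by at most $e(X_t,\gamma_t)-e(X_t,Y_t)=\partial\gamma_t-\partial Y_t$. Since $\partial\gamma_t\leq\Gamma^\star+h|\gamma_t|$ and $|\gamma_t|+|X_t|\leq n$, we obtain the first of the inequalities
\begin{equation}\label{e:key}
\Delta(X_t)+\partial Y_t\leq\Gamma^\star+hn,\qquad
\Delta(Y_t)+\partial X_t\leq\Gamma^\star+hn.
\end{equation}
The second follows in the same way.

\medskip\noindent\emph{Step 3: An obstruction on one path is a shortcut on the other.}
If $\Delta(X_t),\Delta(Y_t)<\Gamma^\star$ for all $t$, then we are done. Otherwise, let $s$ be the smallest index at which this fails. The two cases are symmetric, so say $\Delta(X_s)\geq\Gamma^\star$. Then $\partial Y_s\leq hn$ by \eqref{e:key}. The complement of $Y_s$ contains $X_s$ and so is not cheap. By Step~1, $Y_s$ is cheap.

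Starting from $\sigma$, flip the spins of $Y_s$ one at a time, and then follow $\sigma\triangle Y_{s-1},\dots,\sigma\triangle Y_0$. This path stays strictly below $\cH(\sigma)+\Gamma^\star$: first because $Y_s$ is cheap, and afterwards because $s$ is minimal. It ends at a lower energy than $\cH(\sigma)$, so $V_\sigma<\Gamma^\star$.
\end{proof}

\subsection{Expansion}\label{s:exp}

Since $\dave<\infty$, we have $\ell/n\to\dave$ and $d_n/n\to0$ in probability. The parity condition does not affect this, because its probability is bounded away from zero for those $n$ for which it can hold. We may thus treat the degrees as fixed, with $\ell=(\dave+o(1))n$ and $d_n=o(n)$.

We use two standard estimates. For integers $N\geq1$ and $0<L<\ell$, and reals $M\geq N$ and $0<y\leq\frac12$,
\begin{equation}\label{e:binom}
\sum_{k\leq yM}\binom Nk\leq2^{M\eta(y)},\qquad
\binom\ell L\geq\frac{2^{\ell\eta(L/\ell)}}{\sqrt{8L}}.
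\end{equation}
The sum is at most $b^{-yM}(1+b)^M$ with $b=y/(1-y)\leq1$, which gives the first. The second comes from Stirling's formula \cite[Chapter 10, Lemma 7]{MWS}.

\begin{lemma}\label{l:one}
Let $0<p,x\leq\frac12$, and let $S$ be a fixed set of volume $L=x\ell$. Then
\[
\PP(\partial S\leq pL)\leq\sqrt{8L}\;2^{-\frac12(1-\eta(p))\,\ell\eta(x)}.
\]
\end{lemma}

\begin{proof}
By symmetry, we may fix the matching and let the stubs of $S$ be a uniformly random set of $L$ stubs. For $k\leq L$ with $L-k$ even, this gives
\[
\PP(\partial S=k)=\binom{\ell/2}{k}\,2^k\binom{\ell/2-k}{(L-k)/2}\Big/\binom\ell L,
\]
and other values of $k$ do not occur. A binomial probability is at most $1$, and $4x(1-x)\leq1$, so
\[
2^k\binom{\ell/2-k}{(L-k)/2}\leq2^k\,x^{-(L-k)/2}(1-x)^{-(\ell-L-k)/2}\leq2^{\ell\eta(x)/2}.
\]
Summing over $k\leq pL=2px\cdot\ell/2$ and using \eqref{e:binom}, we get
\[
\PP(\partial S\leq pL)\leq\sqrt{8L}\;2^{\frac12\ell[\eta(2px)-\eta(x)]}.
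\]
It remains to see that $\eta(2px)\leq\eta(p)\eta(x)$. The function $g(x)=x\eta'(x)/\eta(x)=1+\log_2(1-x)/\eta(x)$ is decreasing, because $-\log_2(1-x)/x$ increases and $\eta(x)/x$ decreases. The ratio $\eta(2px)/\eta(x)$ has logarithmic derivative $[g(2px)-g(x)]/x\geq0$. It is therefore at most its value at $x=\frac12$, which is $\eta(p)$.
\end{proof}

\begin{lemma}\label{l:exp}
Let $0<p<u$ and $0<q<\bar u$. Then, w.h.p.,
\begin{itemize}
\item[(a)] $\partial S\geq p\,\vol(S)$ for all $S$ with $\vol(S)\leq\ell/2$;
\item[(b)] $\Gamma_n^\star\geq q(\ell/2-d_n)-h\tilde m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A set of volume $L=x\ell$ has at most $x\ell/\dmin$ vertices, and $n\leq\ell/\dmin$. By \eqref{e:binom}, there are at most $2^{\ell\eta(x)/\dmin}$ such sets. By \eqref{e:u}, $\varepsilon=\frac12(1-\eta(p))-1/\dmin$ is positive. Since $\ell\eta(x)\geq L\log_2(\ell/L)$, Lemma~\ref{l:one} shows that (a) fails with probability at most
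\[
\sum_{1\leq L\leq\ell/2}\sqrt{8L}\,(L/\ell)^{\varepsilon L}.
\]
Each term tends to zero and is at most $\sqrt{8L}\,2^{-\varepsilon L}$, so the sum tends to zero.

(b) There are at most $2^n$ sets $S$ with $\ell/2-d_n<\vol(S)\leq\ell/2$, and for these $\eta(x)=1-o(1)$ uniformly. By \eqref{e:u}, $\frac12(1-\eta(q))\dave>1$. So by Lemma~\ref{l:one}, w.h.p.\ all of them have $\partial S\geq q\,\vol(S)$. Each has at most $\tilde m$ vertices, because $\ell_{|S|}\leq\vol(S)\leq\ell_{\tilde m}$. Every path from $\boxminus$ to $\boxplus$ visits such a set, just before its volume first exceeds $\ell/2$.
\end{proof}

\subsection{Completion of the proof}

Assume \eqref{e:new}. Choose positive $p<u$ and $q<\bar u$ such that $h<p\,\dmin$ and $(5+1/p)h<q\,\dave$. W.h.p., Lemma~\ref{l:exp}(a) gives condition (i) of Lemma~\ref{l:det}, because $\vol(S)\geq\dmin|S|$. Lemma~\ref{l:exp}(b) gives condition (ii), because
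\[
\Gamma_n^\star\geq\big(\tfrac12q\,\dave-h-o(1)\big)n>\tfrac12(3+1/p)\,hn
\]
for large $n$. Hence (H) holds w.h.p.

Finally, we check that \eqref{e:old} implies \eqref{e:new}. Write $d=\dave$ and $z=1-2\bar u\in(0,1)$. Since $(1-2u)^2\geq(1-u)(1-3u)$ and $u\leq\bar u$, condition \eqref{e:old} yields
\[
0<\frac{d+2}{d}\,h<3u-z\leq u\,(5-1/\bar u).
\]
Thus $h<3u\leq u\,\dmin$, and also
\[
\frac{d+2}{d}\,(5+1/u)\,h<(5\bar u+1)(5-1/\bar u)=\bar u\,(25-\bar u^{-2}).
\]
So it is enough that $d+\bar u^{-2}\geq23$. The power series $1-\eta(\frac{1-z}2)=\frac1{\log2}\sum_{k\geq1}\frac{z^{2k}}{2k(2k-1)}$ has positive coefficients that sum to $1$, so $2/d=1-\eta(\bar u)\leq z^2$. By H\"older's inequality,
\[
d+\bar u^{-2}\geq\frac2{z^2}+\frac4{(1-z)^2}\geq\big(2^{1/3}+4^{1/3}\big)^3>23.
\]
This proves Theorem~\ref{t:H}. \qed

\section{Proof of Theorems~\ref{t:U} and \ref{t:L}}\label{s:bounds}

\subsection{Proof of Theorem~\ref{t:U}}

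Consider the path $S_m=\{1,\dots,m\}$, $0\leq m\leq n$. Fix $0<m<n$ and put $x=\ell_m/\ell$. Take a fixed matching and colour each stub red independently with probability $x$. The number $Z$ of edges with exactly one red end is binomial with $\ell/2$ trials and mean $\ell x(1-x)$.

As in Lemma~\ref{l:one}, $\partial S_m$ has the law of $Z$ given that exactly $\ell_m$ stubs are red. This is the most likely number of red stubs, so it has probability at least $1/(\ell+1)$. Hoeffding's inequality, $\PP(Z\geq\mathbb{E}Z+t)\leq e^{-4t^2/\ell}$, now gives
\[
\PP\Big(\partial S_m\geq\ell_m(1-\ell_m/\ell)+\sqrt{\ell\log\ell}\Big)\leq(\ell+1)\,\ell^{-4}.
\]
A union bound over the fewer than $\ell$ values of $m$ proves \eqref{e:U}. \qed

\subsection{Proof of Theorem~\ref{t:L}}

Let $q\uparrow\bar u$ in Lemma~\ref{l:exp}(b), and use that $\ell/2-d_n=\frac12\dave\,n+o(n)$. \qed

\end{document}
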